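\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qpb}{\breve{\mathbb{Q}}_p}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\BB}{\mathrm{BB}}
\newcommand{\FF}{\mathrm{FF}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
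\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Monodromy and the bi-analytic Ax-Lindemann theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the bi-analytic Ax-Lindemann theorem of Howe and Klevdal in its full generality: the group need not be reductive and the cocharacter need not be minuscule. The special subvariety is constructed from the monodromy group of the given analytic set instead of its generic motivic Galois group. This removes the need for Hodge generic points, for an open image theorem, and for the theory of de Rham local systems. It also shows that the analytic set need not be irreducible.
\end{abstract}

\maketitle
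\tableofcontents

\section{Introduction}

Let $p$ be a prime. At infinite level, a basic local Shimura variety is a pro-\'etale cover of two different period domains, so it carries two notions of analytic subvariety. Howe and Klevdal \cite{HK2} proved that the closure for one structure of a subvariety for the other is special, and they extended this to non-minuscule cocharacters and non-reductive groups. We give a new proof of their theorem. We take the definitions and the statement from \cite{HK2}, but we use no result of that paper or of its companions \cite{HK1,HK3}. In particular, the foundational facts needed for non-reductive groups are proved below.

\subsection{The theorem}\label{ss.setup}
Fix a connected linear algebraic group $G/\Qp$, a conjugacy class $[\mu]$ of geometric cocharacters, and an element $b\in G(\Qpb)$ whose class lies in the Kottwitz set $B(G,[\mu^{-1}])$, defined using the reductive quotient of $G$. Assume that $b$ is basic, meaning that its slope morphism is central, and let $G_b$ be its $\sigma$-centralizer. Let $L/\Qpb([\mu])$ be a complete discretely valued extension with perfect residue field. Put $C=\overline{L}^\wedge$ and $\I=\Gal(\overline L/L)$.

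These data determine an infinite level moduli space $\M=\M_{b,[\mu]}$, recalled in \S\ref{s.moduli}. The groups $G(\Qp)$, $G_b(\Qp)$ and $\I$ act on $\M_C$. We call a compact open subgroup of $G(\Qp)\times\I$ a \emph{Hodge level}, and one of $G_b(\Qp)\times\I$ a \emph{Hodge-Tate level}. For a level $K$ of either kind, $\pi_K\colon\M_C\to\M_C/K$ is the quotient map.

\begin{definition}\label{def.analytic}\hfill
\begin{itemize}
\item A \emph{Hodge analytic set} is a connected component of $\pi_K^{-1}(Z)$, where $K$ is a Hodge level and $Z\subseteq\M_C/K$ is a locally closed rigid analytic subdiamond. It is \emph{irreducible} if $Z$ can be chosen irreducible.
\item The \emph{Hodge closure} (or Hodge analytic Zariski closure) of $A\subseteq|\M_C|$ is the intersection of the sets $\pi_K^{-1}(Y)$, over all Hodge levels $K$ and all closed rigid analytic subdiamonds $Y\subseteq\M_C/K$ containing $\pi_K(A)$.
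\item The Hodge-Tate versions are defined using Hodge-Tate levels. A set is \emph{bi-analytic} if it is an irreducible analytic set of both kinds.
\end{itemize}
\end{definition}

When $[\mu]$ is minuscule, the quotients $\M_C/K$ are smooth rigid analytic varieties, and the closures above are closures for the inverse limits of their Zariski topologies. The \emph{special subvarieties} are then the connected components of the moduli spaces attached to connected subgroups of $G$ (Definition \ref{def.special}).

\begin{maintheorem}[Howe-Klevdal {\cite[Theorem A]{HK2}}]\label{main}
Suppose $[\mu]$ is minuscule. If $A$ is an irreducible analytic set of one kind in $\M_C$, then its closure of the other kind is a special subvariety. The closed bi-analytic sets are exactly the special subvarieties.
\end{maintheorem}

We prove the version for arbitrary $[\mu]$ stated in \cite[\S9.1]{HK2}, without the irreducibility hypothesis. This is Theorem \ref{thm.general}. We do not treat the separate density result \cite[Theorem B]{HK2}, which allows non-basic $b$.

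\subsection{Comparison with earlier work}
The only previous proof we know is that of \cite{HK2}; the sequel \cite{HK3} conjectures an Ax-Schanuel refinement. That proof starts with the generic motivic Galois group of $A$. It finds a classical point with the same motivic Galois group, using countability properties of Hodge loci, weakly Shilov points, and the Baire category theorem. It then applies an open image theorem from \cite{HK1} to the Galois representation at that point. The types of the lattices involved are controlled by the relative $p$-adic Hodge theory of Scholze \cite{Sch13}, the rigidity theorem of Liu and Zhu \cite{LZ}, resolution of singularities, and the study of extensions of lattices in \cite{HK1}. None of these tools is used here.

We do keep several ideas from \cite{HK2}: halving the work by duality, checking closed conditions at classical points, applying the constant rank theorem along an orbit of a compact $p$-adic group, and bounding weights by Griffiths transversality. The new ingredients are the choice of group and Proposition \ref{prop.fixed}. Their complex model is the use of algebraic monodromy groups by Andr\'e \cite{And} and, for bi-algebraic subvarieties, by Ullmo and Yafaev \cite{UY}. Other borrowed arguments are credited where they occur.

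\subsection{Outline of the proof}
Let $A$ be a Hodge analytic set of level $K$. Let $\Gamma\le G(\Qp)$ be the projection of the stabilizer of $A$ in $K$, and let $H$ be the Zariski closure of $\Gamma$. We bound the Hodge-Tate closure of $A$ from both sides.

The Galois representation at \emph{every} classical point of $A$ takes values in $\Gamma$. Fontaine's description of crystalline periods of characters then puts the period matrix of each classical point in a coset $gH$ with $g\in G(\Qpb)$. By connectedness the coset is constant, so $A$ lies in a moduli space for $H$.

On the other hand, the image of $A$ at any Hodge-Tate level is stable under an open subgroup of $\Gamma$. We never need to know whether $\Gamma$ is open in $H(\Qp)$. Zariski density alone implies that $\Lie\Gamma$ contains the derived algebra of $\Lie H$, and so it spans every tangent space of a flag variety for $H$. A subvariety containing the image of $A$ therefore contains an open part of the moduli space for $H$.

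\subsection{Outline}
In \S\ref{s.prelim} we collect facts about diamonds and $G$-bundles. In \S\ref{s.grass} we treat Schubert cells by direct matrix computations. In \S\ref{s.moduli} we describe $\M$, its special subvarieties, and duality in terms of period matrices. The theorem is proved in \S\ref{s.main}.

\subsection{Notation}
The letter $E$ denotes a finite extension of $L$ in $\overline L$, and $\I_E=\Gal(\overline L/E)$. Levels of the form $K_0\times\I_E$ are cofinal. We write $\B^+\subseteq\B$ for the de Rham period sheaves, $\theta\colon\B^+\to\mathcal O$ for Fontaine's map, and $B^+_\dR\subseteq B_\dR$ for their values on $C$. Recall that $\overline L\subseteq B_\dR^+$. \emph{Integral} means defined over $\B^+$. Fix a compatible system $\epsilon=(\zeta_{p^m})_m$ of primitive $p$-power roots of unity. Then $t=\log[\epsilon]$ generates $\ker\theta$ over $C$. For a cocharacter $\lambda$ over $\overline L$ we put $t^\lambda=\lambda(t)$.

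\section{Preliminaries}\label{s.prelim}

\subsection{Diamonds}
Subdiamonds are always those defined by locally closed generalizing subsets. A diamond is \emph{rigid analytic} if it is of the form $Y^\diamond$ for a rigid analytic variety $Y$ over $L$ or, equivalently, over a finite extension. We use the following facts.
\begin{itemize}
\item[(D1)] The spaces $Y$ and $Y^\diamond$ have the same topological space and \'etale site \cite[Lemma 15.6]{Sch17}. The functor $Y\mapsto Y^\diamond$ factors through seminormalization and is fully faithful on seminormal varieties \cite[\S10.2]{SW}. We usually omit the symbol $\diamond$.
\item[(D2)] A $v$-cover of small $v$-sheaves is topologically a quotient map. A quasi-compact map that is topologically surjective is a $v$-cover \cite[Proposition 12.9, Lemma 12.11]{Sch17}.
\item[(D3)] Let $X\to S$ be a torsor under a locally profinite group. For an open subgroup $K$, the map $X/K\to S$ is \'etale, and it is finite \'etale if $K$ has finite index. Moreover $X=\varprojlim_K X/K$ \cite[Lemma 10.13]{Sch17}.
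\end{itemize}
The next two lemmas are standard; compare \cite[\S2]{HK2}.

\begin{lemma}\label{lem.zariski}
The closed rigid analytic subdiamonds of a rigid analytic variety $N$ are its Zariski closed subsets.
\end{lemma}
\begin{proof}
A Zariski closed subvariety gives a closed subdiamond, because a function vanishing at all points of a perfectoid space is zero. Conversely, suppose that a map $Z\to N$ of rigid analytic varieties defines a closed subdiamond. By (D1), it is a topological closed embedding after every base change, and its diagonal is bijective. It is thus proper and quasi-finite, hence finite \cite[Proposition 1.5.5]{Hub}. So its image is Zariski closed.
\end{proof}

\begin{lemma}\label{lem.closed}
Let $S$ be a small $v$-sheaf over $C$ and let $f\in\B(S)$. The set of points at which $f$ is integral (resp.\ zero) is closed in $|S|$. If this set is all of $|S|$, then $f$ is integral (resp.\ zero).
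\end{lemma}
\begin{proof}
The section $f$ is integral exactly when $\left(\begin{smallmatrix}1&f\\0&1\end{smallmatrix}\right)$ fixes the standard lattice. This defines a closed subsheaf of $S$, because the $\B^+$-affine Grassmannian of $\GL_2$ is separated \cite[Lemma 19.1.4]{SW}. Finally, $f=0$ if and only if $t^{-n}f$ is integral for all $n$.
\end{proof}

\subsection{Components of profinite covers}

\begin{lemma}\label{lem.components}
Let $K$ be a profinite group and $\pi_K\colon X\to X/K$ a $K$-torsor of diamonds over $L$. Let $Z\subseteq X/K$ be a rigid analytic subdiamond and $A$ a connected component of $\pi_K^{-1}(Z)$.
\begin{enumerate}
\item For $K'\le K$ open, $\pi_{K'}(A)$ is a connected component of the preimage of $Z$ in $X/K'$. In particular it is rigid analytic.
\item The \emph{classical points} of $A$, meaning those above classical points of $Z$, are dense in $A$.
\item If $A$ is closed in $X$, then each $\pi_{K'}(A)$ is closed and $A=\bigcap_{K'}\pi_{K'}^{-1}(\pi_{K'}(A))$.
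\end{enumerate}
\end{lemma}
\begin{proof}
Since $K$ is compact and acts continuously on $|X|$, the maps $\pi_{K'}$ are closed, and any closed set $A$ equals $\bigcap_{K'}K'A$. This gives (3).

For (1) we may assume $K'=K$, by (D1) and (D3). Let $U\subseteq Z$ be a connected affinoid open. Its preimage is a limit of finite \'etale Galois covers of $U$. So $K$ permutes the components of the preimage transitively, and each component surjects onto $U$. Hence $\pi_K(A)$ contains every such $U$ that it meets. Being connected, it is a component of $Z$.

For (2), note that the stabilizer of $A$ in $K$ acts transitively on the fibers of $A\to\pi_K(A)$. It preserves the closure $A'$ in $A$ of the classical points. The image of $A'$ is closed in $Z$ and contains the classical points of $\pi_K(A)$, so it equals $\pi_K(A)$. Thus $A'=A$.
\end{proof}

\subsection{$G$-bundles on the Fargues-Fontaine curve}
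Let $\FF_S$ be the relative Fargues-Fontaine curve of a perfectoid space $S$. We use two results of Kedlaya and Liu \cite[Theorem II.2.19, Corollary II.2.20]{FS}. First, the locus in $S$ where a vector bundle on $\FF_S$ is semistable of slope zero is open. Second, bundles with this property at every point are equivalent to $\Qp$-local systems on $S$. The next argument is that of \cite[Theorem III.2.4]{FS}, arranged so that $G$ need not be reductive.

\begin{lemma}\label{lem.torsor}
Let $\E$ be a $G$-bundle on $\FF_S$. The sheaf of trivializations of $\E$ is a $G(\Qp)$-torsor over an open subspace of $S$.
\end{lemma}
\begin{proof}
By (D2) we may assume that $S$ is strictly totally disconnected, so that $\Qp$-local systems on $S$ are trivial. The ring of functions on $\FF_S$ is $\mathcal C=\mathrm{Cont}(|S|,\Qp)$, so the trivial bundle has automorphism sheaf $\underline{G(\Qp)}$. It remains to show that if $\E$ is trivial at a geometric point $s$, then it is trivial near $s$.

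Shrink $S$ so that $\E(W)$ is everywhere semistable of slope zero for $W$ a fixed faithful representation, and for $W$ running through a finite set of generators of the character group. Then $\E(W)$ has degree zero for every $W$. Every $W$ is a subquotient of a tensor construction on the faithful representation, so every $\E(W)$ is semistable of slope zero. Thus $\E$ is pulled back from a $G$-torsor on $\Spec\mathcal C$. This torsor is smooth and has a $\Qp$-point over $s$. The ring of germs of continuous functions at $s$ is henselian, so that point extends to a neighborhood of $s$.
\end{proof}

\section{The $\B^+_\dR$-affine Grassmannian}\label{s.grass}

In this section $G/\Qp$ is any connected linear algebraic group and $\lambda$ is a cocharacter of $G_{\overline L}$. Let $\Gr_G$ be the quotient $v$-sheaf $G(\B)/G(\B^+)$. At a geometric point over $C$, an element of $G(\B)$ has \emph{type $[\lambda]$} if it lies in $G(\B^+)t^\lambda G(\B^+)$. The Schubert cell $\Gr_{[\lambda]}$ is defined by imposing this condition at all geometric points.

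An element has at most one type. This follows from the Cartan decomposition of the reductive quotient, since two cocharacters of $G$ are conjugate when their images in that quotient are. An element need not have a type if $G$ is not reductive.

\subsection{Schubert cells}
Let $P_\lambda$ and $U_\lambda$ be the standard connected subgroups whose Lie algebras are the sums of the weight spaces of $\lambda$ of weights $\le0$ and $>0$, respectively. The group $U_\lambda$ is unipotent and multiplication $U_\lambda\times P_\lambda\to G$ is an open immersion \cite[Proposition 2.1.8]{CGP}. A section $h$ of $G(\B^+)$ lies in this open cell as soon as $\theta(h)$ does. In the normalization of \cite{HK2}, $G/P_\lambda$ is the flag variety $\Fl_{[\lambda^{-1}]}$.

Let $V=\bigoplus V_i$ be a faithful representation over $\overline L$, graded by $\lambda$. A section $k$ of $G(\B^+)$ fixes the point $t^\lambda$ of $\Gr_G$ if and only if $t^{-\lambda}kt^\lambda$ is integral. Equivalently,
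\begin{equation}\label{eq.stab}
\text{the block }V_i\to V_j\text{ of }k\text{ is divisible by }t^{j-i}\text{ whenever }j>i.
\end{equation}
So the stabilizer of $t^\lambda$ contains $P_\lambda(\B^+)$ and is contained in $\theta^{-1}(P_\lambda)$.

\begin{proposition}\label{prop.cells}\hfill
\begin{enumerate}
\item Let $S$ be a small $v$-sheaf over $C$ and $c\in G(\B(S))$. The locus where $c$ has type $[\lambda]$ is locally closed. It is closed if the weights of $\lambda$ on $\Lie G$ are all $\le1$, or all $\ge-1$.
\item The sheaf $\Gr_{[\lambda],C}$ is the $G(\B^+)$-orbit of $t^\lambda$. Hence $ht^\lambda\mapsto\theta(h)P_\lambda$ defines the Bialynicki-Birula map $\BB\colon\Gr_{[\lambda]}\to G/P_\lambda$, which descends to the field of definition of $[\lambda]$.
\item If the weights of $\lambda$ on $\Lie G$ are all $\le1$, then $\BB$ is an isomorphism.
\end{enumerate}
\end{proposition}
\begin{proof}
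Write $G_{\overline L}=R\rtimes M$, where $R$ is the unipotent radical and $M$ is a Levi subgroup containing the image of $\lambda$. The Schubert cell of $\lambda$ for $M$ is locally closed, and closed if $\lambda$ is minuscule for $M$ \cite[Proposition 19.2.3]{SW}. It is a single $M(\B^+)$-orbit \cite[Proposition VI.2.4]{FS}. Either weight condition in (1) makes $\lambda$ minuscule for $M$, since the weights on $\Lie M$ are symmetric about zero.

Restrict to the locus where the image of $c$ in $M(\B)$ has type $[\lambda]$. After passing to a $v$-cover and multiplying on both sides by $M(\B^+)$, we may assume that this image is $t^\lambda$. Put $R_+=R\cap U_\lambda$ and $R_-=R\cap P_\lambda$. The open cell $R_+\times R_-$ of $R$ is an orbit of a unipotent group on an affine variety, so it is closed and equals $R$. We can therefore write, uniquely,
\[ c=r_+t^\lambda r_-,\qquad r_\pm\in R_\pm(\B). \]

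We claim that $c$ has type $[\lambda]$ at a geometric point if and only if $r_+$ and $r_-$ are integral there. One direction is clear. Conversely, suppose $c=r_1m_1t^\lambda m_2r_2$ with $r_i\in R(\B^+)$ and $m_i\in M(\B^+)$. Projecting to $M$ gives $m_1t^\lambda m_2=t^\lambda$, so $c=r_1t^\lambda r_2$. Move the $R_-$-factor of $r_1$ across $t^\lambda$ to the right. Then move the $R_+$-factor of the new right-hand term across $t^\lambda$ to the left. Both moves preserve integrality, which proves the claim. Parts (1) and (2) now follow from Lemma \ref{lem.closed}.

For (3), $G(\B^+)\to G/P_\lambda$ is surjective by smoothness, so we must show that $\theta^{-1}(P_\lambda)$ fixes $t^\lambda$. A section of this group lies in the open cell. It is therefore $\exp(tX)q$, with $X$ integral of weight $1$ and $q\in P_\lambda(\B^+)$. We conclude because $t^{-\lambda}\exp(tX)t^\lambda=\exp(X)$.
\end{proof}

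\subsection{Classical points}
Let $W$ be a finite dimensional $E$-vector space. The rule
\[ \mathrm{Fil}^\bullet W\longmapsto\sum_i\mathrm{Fil}^iW\otimes_E t^{-i}B_\dR^+ \]
is a bijection from finite decreasing filtrations of $W$ to $\I_E$-stable lattices in $W\otimes_EB_\dR$ \cite[\S10.4]{FF}. It visibly respects tensor products, subspaces and quotients. We also use that an exact tensor filtration on the standard fiber functor of $G$ over $E$ is split by a cocharacter (\cite[IV.2.4]{Saa}, \cite[Theorem 1.3]{Zie}). For reductive groups, the next lemma is essentially \cite[Proposition 5.1]{Vie}.

\begin{lemma}\label{lem.classical}\hfill
\begin{enumerate}
\item A point of $\Gr_G(C)$ fixed by some $\I_E$ equals $t^\nu$ for a cocharacter $\nu$ of $G_{\overline L}$.
\item If $Q$ is a rigid analytic variety over $E$, then a map $Q\to\Gr_{[\lambda],E}$ is determined by its composition with $\BB$.
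\end{enumerate}
\end{lemma}
\begin{proof}
The point in (1) gives an $\I_E$-stable lattice in each representation, hence an exact tensor filtration. Take $\nu$ to be the inverse of a splitting cocharacter.

By (1), a classical point of $Q$ maps to a point $ht^\lambda$ with $h\in G(\overline L)$. This point is determined by $hP_\lambda$, since $P_\lambda(\overline L)$ fixes $t^\lambda$. So two maps with the same composition with $\BB$ agree at the classical points, which are dense. Represent the maps $v$-locally by $c_1,c_2\in G(\B)$. Lemma \ref{lem.closed}, applied to $c_1^{-1}c_2$, shows that the locus where they agree is closed, and then that they are equal.
\end{proof}

\subsection{Sections of the Bialynicki-Birula map}
The following lemma is the only case of Griffiths transversality that we need. Its proof ends with the familiar computation showing that the Faltings extension does not split; compare \cite[\S6]{Sch13}.

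\begin{lemma}\label{lem.weights}
Let $H\le G$ be a connected subgroup through which $\lambda$ factors, and let $O\subseteq G/P_\lambda$ be the $H$-orbit of the base point. Suppose that $\BB$ has a section over a non-empty open $\Delta\subseteq O_C$. Then the weights of $\lambda$ on $\Lie H$ are $\le1$.
\end{lemma}
\begin{proof}
Translating by $H(B_\dR^+)$, we may assume that $\Delta$ contains the base point. Suppose that $0\neq X\in\Lie H_{\overline L}$ has weight $n\ge2$. After scaling $X$, the map $T\mapsto\exp(TX)P_\lambda$ sends the closed unit disc $\mathbb D_C$ into $\Delta$. Choose a weight vector $v\in V_a$ with $Xv\ne0$. Choose a linear form $\phi$ on $V$ that factors through the projection to $V_{a+n}$ and satisfies $\phi(Xv)=1$.

By Proposition \ref{prop.cells}(2), the section is given $v$-locally on $\mathbb D_C$ by $ht^\lambda$ with $h\in G(\B^+)$. Since $\theta(h)$ lies in the open cell, we may take $h\in U_\lambda(\B^+)$. Then $\theta(h)=\exp(TX)$, so $\theta(\phi(hv))=T$. Any other such choice is $hk$, where $k\in U_\lambda(\B^+)$ satisfies \eqref{eq.stab}. Thus $kv\equiv v+tv'\pmod{t^2}$ with $v'$ of weight $a+1$. As $n\ge2$, the vector $\exp(TX)\theta(v')$ has no component of weight $a+n$. Hence $\phi(hkv)\equiv\phi(hv)\pmod{t^2}$. The elements $\phi(hv)$ therefore glue to a section $s$ of $\B^+/t^2$ over $\mathbb D_C$ with $\theta(s)=T$.

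Pull back to $C\langle T^{\pm1/p^\infty}\rangle$ and write $s=[T^\flat](1+tf)$ with $f$ in this ring. The $C$-linear automorphism $\delta\colon T^{1/p^m}\mapsto\zeta_{p^m}T^{1/p^m}$ fixes $s$, and it multiplies $[T^\flat]$ by $[\epsilon]\equiv1+t$. So $f-\delta f=1$. This is impossible, because $f-\delta f$ has constant term zero.
\end{proof}

\section{Infinite level moduli spaces}\label{s.moduli}

\subsection{Period matrices and period maps}\label{ss.periods}
Let $\M_b$ be the $v$-sheaf over $\Qpb$ of isomorphisms from the trivial $G$-bundle to $\E_b$ on $\FF_S$ that are defined away from the untilt divisor $\infty$ and are meromorphic along it. This is the description by modifications in \cite[\S8.2]{HK2}.

For $S$ affinoid perfectoid over $C$, write $\FF_S=\mathcal Y_S/\varphi^{\mathbb Z}$ and $B_S=\mathcal O(\mathcal Y_S)$. The divisor of $t$ on $\mathcal Y_S$ is the preimage of $\infty$, so
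\begin{equation}\label{eq.moduli}
\M_b(S)=\{c\in G(B_S[1/t]) : b\varphi(c)=c\}.
\end{equation}
Completion at $\infty$ gives a map $B_S[1/t]\to\B(S)$. It is injective: this can be checked at geometric points of $S$, where $\mathcal Y_S$ is a connected regular curve. We regard $c$ as an element of $G(\B(S))$ and call it the \emph{period matrix}. The space $\M=\M_{b,[\mu]}$ is the locus where $c$ has type $[\mu]$. An element $(\gamma,j,\tau)$ of $G(\Qp)\times G_b(\Qp)\times\I$ acts on $C$-points by $c\mapsto j\tau(c)\gamma^{-1}$.

The lattice period maps are
\begin{align*}
\pi_{\mathcal L_\et}&\colon\M\to\Gr_{[\mu]}, & c&\mapsto c\,G(\B^+),\\
\pi_{\mathcal L_\dR}&\colon\M\to\Gr_{[\mu^{-1}]}, & c&\mapsto c^{-1}G(\B^+).
\end{align*}
Composing them with $\BB$ gives $\pi_\Hdg\colon\M\to\Fl_{[\mu^{-1}]}$ and $\pi_\HT\colon\M\to\Fl_{[\mu]}$. The map $\pi_\HT$ is $G_b(\Qp)$-invariant and $G(\Qp)$-equivariant.

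By Beauville-Laszlo gluing \cite[Lemma 5.2.9]{SW}, the fiber of $\pi_{\mathcal L_\et}$ over a lattice is the sheaf of trivializations of the corresponding modification of $\E_b$. By Lemma \ref{lem.torsor}, $\pi_{\mathcal L_\et}$ is thus a $G(\Qp)$-torsor over an open subsheaf. By (D3), the map $\M_C/K\to\Gr_{[\mu],L}$ is \'etale for every Hodge level $K$.

\subsection{Special subvarieties}
Let $H\le G$ be a connected closed $\Qp$-subgroup. Let $g\in G(\Qpb)$ be such that $b_H:=g^{-1}b\sigma(g)$ lies in $H(\Qpb)$. By \eqref{eq.moduli} and the injectivity noted after it, multiplication by $g$ identifies $\M_{b_H,C}$ with
\begin{equation}\label{eq.sub}
g\M_{b_H,C}=\{c\in\M_{b,C} : g^{-1}c\in H(\B)\}.
\end{equation}
This is closed in $\M_{b,C}$ by Lemma \ref{lem.closed}. So far we have not used that $b$ is basic. In particular, we may apply \eqref{eq.sub} and Proposition \ref{prop.cells}(1) to an embedding $G\le\GL_n$. They show that $\M_C$ is locally closed in the corresponding locally spatial diamond for $\GL_n$ \cite[Lecture 23]{SW}, so it is itself a locally spatial diamond.

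\begin{definition}\label{def.special}
A \emph{subdatum} is a triple $(H,g,[\mu_H])$, with $H$ and $g$ as above and $[\mu_H]\subseteq[\mu]$ a conjugacy class of cocharacters of $H$. Its \emph{moduli space} is $\N=g\M_{b_H,[\mu_H],C}\subseteq\M_C$. A connected component of $\N$ is
\begin{enumerate}
\item a \emph{Hodge special subvariety} if the weights of $\mu_H$ on $\Lie H$ are $\le1$;
\item a \emph{Hodge-Tate special subvariety} if these weights are $\ge-1$;
\item a \emph{special subvariety} if these weights lie in $\{-1,0,1\}$.
\end{enumerate}
\end{definition}

This agrees with \cite[\S8.4]{HK2}, where $b_H$ is also required to be basic and to lie in $B(H,[\mu_H^{-1}])$. Indeed, the slope morphism of $b_H$ is that of $b$, so it is central. The second condition holds whenever $\N$ is non-empty, by \cite[Proposition 3.5.3]{CS} for the reductive quotient of $H$.

In all three cases $\N$ is closed in $\M_C$, by \eqref{eq.sub} and Proposition \ref{prop.cells}(1) for $H$.

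\begin{proposition}\label{prop.special}
Suppose that $\mu_H$ is defined over $E$ and has weights $\le1$ on $\Lie H$. Let $K=K_0\times\I_E$ be a Hodge level. Then $\pi_K(\N)$ is a smooth closed rigid analytic subdiamond of $\M_C/K$, and $\pi_\Hdg$ is an \'etale map from it to $gHP_{\mu_H}/P_{\mu_H}$. Every connected component of $\N$ is a connected component of $\pi_K^{-1}(\pi_K(\N))$.
\end{proposition}
\begin{proof}
The group $K_H=(K_0\cap H(\Qp))\times\I_E$ preserves $\N$. By \eqref{eq.sub}, an element of $K$ that carries some point of $\N$ into $\N$ belongs to $K_H$. So the action map $K\times^{K_H}\N\to\M_C$ is injective. It is quasi-compact with closed image, since $K$ is compact and $\N$ is closed. By (D2), it is an isomorphism onto the closed subdiamond $K\N$.

It follows that $\pi_K(\N)=\N/K_H$. This is \'etale over the flag variety of $H$, by \S\ref{ss.periods} and Proposition \ref{prop.cells}(3) applied to $H$. It also follows that $\N$ is a fiber of a continuous map from $K\N$ to the profinite set $K/K_H$, which gives the last assertion.
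\end{proof}

\subsection{Duality}\label{ss.duality}
The following duality is well known; see \cite[\S III.4.1]{FS} and \cite[\S8.5]{HK2}. Since $b$ is basic, $\sigma'=\Ad(b)\circ\sigma$ acts with slope zero on the coordinate ring of $G_{\Qpb}$. By the Dieudonn\'e-Manin classification, it defines a $\Qp$-form of $G_{\Qpb}$, namely $G_b$, and every $\sigma'$-stable subgroup descends to a subgroup of $G_b$. As $\Ad(b^{-1})\circ\sigma'=\sigma$, the element $b^{-1}$ is basic for $G_b$, with twisted centralizer $G$.

Put $\varphi'=\Ad(b)\circ\varphi$. The equation $b\varphi(c)=c$ is equivalent to $b^{-1}\varphi'(c^{-1})=c^{-1}$. So $c\mapsto c^{-1}$ identifies $\M$ with the moduli space for $(G_b,b^{-1},[\mu^{-1}])$. This identification exchanges the two kinds of level and the two kinds of period map.

If $(H,g,[\mu_H])$ is a subdatum, then $gHg^{-1}$ is $\sigma'$-stable, because $b\sigma(g)=gb_H$. Moreover $gb^{-1}\sigma'(g^{-1})=gb_H^{-1}g^{-1}$. Thus $(gHg^{-1},g^{-1},[g\mu_H^{-1}g^{-1}])$ is a subdatum for $G_b$, and by \eqref{eq.sub} inversion carries $\N$ to its moduli space. So the identification also exchanges Hodge and Hodge-Tate special subvarieties.

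Every statement about Hodge levels therefore has a Hodge-Tate counterpart. For example, $\M_C/K_b\to\Gr_{[\mu^{-1}],L}$ is \'etale for a Hodge-Tate level $K_b$. In the counterpart of Proposition \ref{prop.special}, the weights are $\ge-1$, and $\pi_\HT$ is \'etale from $\pi_{K_b}(\N)$ to $HP_\lambda/P_\lambda$, where $\lambda=\mu_H^{-1}$.

\section{The bi-analytic Ax-Lindemann theorem}\label{s.main}

We state the theorem in \S\ref{ss.statement}, together with two propositions about monodromy. We deduce the theorem from them in \S\ref{ss.proof}, and prove them in \S\ref{ss.fixed} and \S\ref{ss.section}.

\subsection{Statement of the theorem}\label{ss.statement}

\begin{theorem}\label{thm.general}
Let $G$, $[\mu]$, $b$ and $L$ be as in \S\ref{ss.setup}, with $[\mu]$ arbitrary.
\begin{enumerate}
\item A Hodge special subvariety is an irreducible Hodge analytic set and is equal to its Hodge closure.
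\item Let $A$ be a Hodge analytic set, not necessarily irreducible. Suppose that the intersection defining its Hodge-Tate closure has at least one term. Then this closure is a Hodge-Tate special subvariety.
\item The closed bi-analytic sets are exactly the special subvarieties.
\end{enumerate}
Parts (1) and (2) also hold with ``Hodge'' and ``Hodge-Tate'' exchanged.
\end{theorem}

If the intersection in (2) has no terms, the closure is $\M_C$ by definition. This does not happen when $[\mu]$ is minuscule, since every $\M_C/K$ is then rigid analytic by \S\ref{ss.periods}, \S\ref{ss.duality} and Proposition \ref{prop.cells}(3). In that case the three notions in Definition \ref{def.special} also coincide. So Theorem \ref{thm.general} contains Theorem \ref{main}, and Lemma \ref{lem.zariski} gives the interpretation by Zariski topologies.

Let $A$ be a Hodge analytic set of level $K$. Its stabilizer $\Pi$ in $K$ is closed. Let $\Gamma$ be the image of $\Pi$ in $G(\Qp)$, a compact group. The \emph{monodromy group} $H$ of $A$ is the identity component of the Zariski closure of $\Gamma$. By Lemma \ref{lem.components}(1) we may shrink $K$, and this replaces $\Gamma$ by a subgroup of finite index. We may therefore assume that $K$ is a product and that $\Gamma$ is a Zariski dense subgroup of $H(\Qp)$.

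A classical point $z$ of $A$ is a $C$-point of $\M$ whose image at level $K$ is defined over some finite extension $E_z$ of $L$. For each $\tau\in\I_{E_z}$, there is thus an element $(\rho_z(\tau),\tau)\in K$ fixing $z$. It preserves the component $A$ through $z$, so it lies in $\Pi$. In terms of the period matrix,
\begin{equation}\label{eq.galois}
\tau(c(z))=c(z)\rho_z(\tau)\quad\text{with }\rho_z(\tau)\in\Gamma,\qquad\text{for all }\tau\in\I_{E_z}.
\end{equation}

\begin{proposition}\label{prop.fixed}
Let $A$ be a Hodge analytic set with monodromy group $H$. There is a $g\in G(\Qpb)$ such that $b_H=g^{-1}b\sigma(g)$ lies in $H(\Qpb)$ and $A\subseteq g\M_{b_H,C}$.
\end{proposition}

\begin{proposition}\label{prop.section}
Let $H/\Qp$ be a connected linear algebraic group and $\Gamma\le H(\Qp)$ a compact Zariski dense subgroup. Let $O$ be the quotient of $H_C$ by a closed subgroup containing the centralizer of a cocharacter. Let $f\colon Y\to O$ be a map of rigid analytic varieties over $C$. Suppose that $\gamma\mapsto y_\gamma$ is a continuous map $\Gamma\to Y(C)$ with $f(y_\gamma)=\gamma f(y_1)$. Then $f$ has a section over an open subset of $O$ that passes through some $y_\gamma$.
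\end{proposition}

\subsection{Proof of Theorem \ref{thm.general}}\label{ss.proof}
By \S\ref{ss.duality}, the exchanged versions of (1) and (2) follow from the stated ones.

\begin{proof}[Proof of (1)]
Let $\N^\circ$ be a component of the space $\N$ in Proposition \ref{prop.special}. By that proposition and Lemma \ref{lem.components}(1), $\N^\circ$ is a component of the preimage of a connected component of $\pi_K(\N)$. The latter component is smooth and connected, hence irreducible. Since $\N^\circ$ is closed, it equals its Hodge closure by Lemma \ref{lem.components}(3).
\end{proof}

\begin{proof}[Proof of (2)]
Take $H$ and $g$ as in Proposition \ref{prop.fixed}, and let $z$ be any classical point of $A$. By \eqref{eq.galois}, the class of $g^{-1}c(z)$ in $\Gr_H(C)$ is fixed by $\I_{E_z}$. By Lemma \ref{lem.classical}(1), it has a type $[\mu_z]$ for $H$, and $[\mu_z]\subseteq[\mu]$ by uniqueness of types for $G$. So $z$ lies in the moduli space $\N_z$ of the subdatum $(H,g,[\mu_z])$. Only finitely many classes $[\mu_z]$ occur, since a maximal torus of $H$ has finitely many cocharacters with given weights in a faithful representation. Fix a representative $\mu_z$ of each class.

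Let $K_b$ be a Hodge-Tate level, and let $Y\subseteq\M_C/K_b$ be any closed rigid analytic subdiamond containing $\pi_{K_b}(A)$. At least one such pair exists by hypothesis. Pulling $Y$ back to a smaller level does not change its preimage in $\M_C$. So we may assume that $K_b=K_{b,0}\times\I_E$, with every $\mu_z$ defined over $E$.

\emph{Step 1: a local section.} Fix a classical point $z$ of $A$ and put
\[ \lambda=\mu_z^{-1},\qquad O=HP_\lambda/P_\lambda\subseteq\Fl_{[\mu],E},\qquad Y'=Y\times_{\Fl_{[\mu],E}}O. \]
Since $g$ is integral and $c(z)^{-1}g$ has type $[\lambda]$ for $H$, we have $\pi_\HT(z)\in O(C)$.

Let $\Gamma_E$ be the image in $\Gamma$ of $\Pi\cap(G(\Qp)\times\I_E)$. It is compact and of finite index, so it is Zariski dense in $H$. If $(\gamma,\tau)\in\Pi$ with $\tau\in\I_E$, then $\gamma z$ and $(\gamma,\tau)z\in A$ have the same image in $|\M_C/K_b|$. So for $\gamma\in\Gamma_E$ the point $y_\gamma:=\pi_{K_b}(\gamma z)$ lies in $\pi_{K_b}(A)\subseteq Y$, and $\pi_\HT(y_\gamma)=\gamma\pi_\HT(z)$. These points come from a map $\underline{\Gamma_E}\times\Spa C\to Y'_C$, so they vary continuously. By Proposition \ref{prop.section}, there is an open $\Delta\subseteq O_C$ and a section
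\[ s\colon\Delta\to Y'_C \]
of $\pi_\HT$ that passes through some $y_\gamma$.

\emph{Step 2: the upper bound.} The composition $\pi_{\mathcal L_\dR}\circ s$ is a section of $\BB$ over $\Delta$. By Lemma \ref{lem.weights}, the weights of $\mu_z$ on $\Lie H$ are $\ge-1$. This holds for every classical point $z$, so every $\N_z$ is closed in $\M_C$. The distinct $\N_z$ are disjoint and finite in number. Their union contains the classical points of $A$, so it contains $A$ by Lemma \ref{lem.components}(2). Since $A$ is connected, they are all equal to a single space $\N$.

The component $\N^\circ$ of $\N$ containing $A$ is a Hodge-Tate special subvariety, and it does not depend on $Y$. By the Hodge-Tate version of (1), it contains the Hodge-Tate closure of $A$.

\emph{Step 3: the lower bound.} It remains to show that $Y$ contains $N^\circ:=\pi_{K_b}(\N^\circ)$. By the Hodge-Tate version of Proposition \ref{prop.special}, $N:=\pi_{K_b}(\N)$ is a closed rigid analytic subdiamond that is \'etale over $O$. By Lemma \ref{lem.components}(1), $N^\circ$ is a connected component of $N$.

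Consider the rigid analytic variety $Q=Y'\times_ON$. Its two projections to $\M_C/K_b$ have the same composition with $\pi_\HT$. By Lemma \ref{lem.classical}(2), they have the same composition with $\pi_{\mathcal L_\dR}$. This last map is \'etale, so the equalizer $Y\cap N$ of the two projections is open in $Q$. We draw two conclusions. First, $Y\cap N$ is rigid analytic, so it is Zariski closed in $N$ by Lemma \ref{lem.zariski}. Second, it is open in $Y'$, because $Q\to Y'$ is \'etale.

The section $s$ passes through a point $y_\gamma$ of $\pi_{K_b}(A)\subseteq Y\cap N^\circ$. After shrinking $\Delta$, it therefore lands in $(Y\cap N^\circ)_C$. As a section of the \'etale map $N_C\to O_C$, it is an open immersion into $N^\circ_C$. So $Y\cap N^\circ$ is a Zariski closed subset of full dimension in the smooth connected variety $N^\circ$, and hence equals $N^\circ$. Since $Y$ was arbitrary, the Hodge-Tate closure of $A$ is $\N^\circ$.
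\end{proof}

\begin{proof}[Proof of (3)]
A special subvariety is closed, and it is bi-analytic by the two versions of (1). Conversely, let $A$ be closed and bi-analytic. By Lemma \ref{lem.components}(3), it equals both of its closures, and both defining intersections have terms. By the proof of (2), $A$ is a component of the moduli space of a subdatum $(H,g,[\mu_H])$ with weights $\ge-1$, where $H$ is the monodromy group of $A$. By the exchanged version of (2), it is also a component for a subdatum $(H',g',[\mu_{H'}])$ with weights $\le1$.

Let $z$ be a classical point of $A$ and let $(\gamma,\tau)\in\Pi$. Both $c(z)$ and $\tau(c(z))\gamma^{-1}$ lie in the $\I$-stable coset $g'H'(B_\dR)$, so $\gamma\in H'$. Hence $H\le H'$, and then $g'^{-1}g\in H'(\Qpb)$. Uniqueness of the type of $g'^{-1}c(z)$ for $H'$ gives $[\mu_H]\subseteq[\mu_{H'}]$. The weights of $\mu_H$ on $\Lie H\subseteq\Lie H'$ are therefore also $\le1$, and $A$ is special.
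\end{proof}

\subsection{Proof of Proposition \ref{prop.fixed}}\label{ss.fixed}
Let $C_0\subseteq C$ be the fraction field of the Witt vectors of the residue field of $C$. We use three classical facts.
\begin{itemize}
\item[(a)] For a representation $W$ of $G$, the solutions of $b\varphi(x)=x$ in $W\otimes B_C[1/t]$ and in $W\otimes B_\cris$ are the same inside $W\otimes B_\dR$. Indeed, the two rings have the same eigenspaces $\{\varphi^h=p^d\}$ \cite[Chapters 1 and 4]{FF}.
\item[(b)] A non-zero element of $B_\cris$ that spans an $\I_E$-stable $\Qp$-line lies in $t^kC_0$ for some integer $k$ \cite[\S5.1]{Fon}.
\item[(c)] If $H$ is a connected linear algebraic group, then $H^1(\Qpb,H)$ is trivial, by Steinberg's theorem \cite[III.2.3]{SerG}.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop.fixed}]
By Chevalley's theorem \cite[Theorem 5.1]{Bor}, $H$ is the stabilizer of a line $\Qp w$ in a representation $W$ of $G$. We show that the line spanned by $cw$ is constant on $A$.

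Let $z$ be a classical point of $A$. By (a), the coordinates of $c(z)w$ lie in $B_\cris$. By \eqref{eq.galois}, $\I_{E_z}$ acts on all of them through one $\Qp^\times$-valued character. So (b) gives
\[ c(z)w=t^kv_z,\qquad k\in\mathbb Z,\quad 0\ne v_z\in W\otimes C_0. \]
Since $\varphi(t)=pt$, the vector $v_z$ lies in $D=(W\otimes C_0)^{b\varphi=p^{-k}}$. By the Dieudonn\'e-Manin classification, $D$ is a $\Qp$-structure on the slope $-k$ part of $W\otimes\Qpb$. That part is $G$-stable because $b$ is basic, so it contains $w=t^kc(z)^{-1}v_z$. In particular, $k$ and $D$ do not depend on $z$.

Now consider the section $F=t^{-k}cw$ of $W\otimes\B$ over $A$. It is integral at the classical points, so it is integral by Lemmas \ref{lem.components}(2) and \ref{lem.closed}. Extend a basis of $D$ to a basis of $W\otimes\Qpb$, and let $u\colon A\to\mathbb A^1_C$ be a coordinate of $\theta(F)$. At classical points, $u$ takes values in $\Qp$. For each $m$, the sets
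\[ \{\,|T-a|<|p^m|\,\},\qquad a\in\Qp/p^{m+1}\mathbb Z_p, \]
form a locally finite family of disjoint closed subsets of the adic affine line. By density, their union contains $u(A)$. By connectedness, one of them does. Letting $m$ grow, we see that all the $v_z$ are equal to one vector $v$. Applying Lemma \ref{lem.closed} to $F-v$ gives
\[ cw=t^kv\quad\text{on }A. \]

The line through $v$ is thus a $\Qpb$-point of the orbit $G/H\subseteq\mathbb P(W)$. By (c), it is spanned by $gw$ for some $g\in G(\Qpb)$. This line is stable under $b\sigma$, so $b_H=g^{-1}b\sigma(g)$ stabilizes the line through $w$ and lies in $H(\Qpb)$. Likewise $g^{-1}c$ stabilizes the line through $w$, so it lies in $H(\B(A))$. By \eqref{eq.sub}, $A\subseteq g\M_{b_H,C}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop.section}}\label{ss.section}
The first paragraph below proves a form of Chevalley's theorem on algebraic hulls of Lie algebras \cite[Corollary 7.9]{Bor}. The second shortens the constant rank argument of \cite[\S9.2]{HK2}.

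\begin{proof}[Proof of Proposition \ref{prop.section}]
The group $\Gamma$ is a $p$-adic Lie group; let $\mathfrak l\subseteq\h=\Lie H$ be its Lie algebra. Every open subgroup of $\Gamma$ is Zariski dense in $H$, since $H$ is connected. As $\Gamma$ normalizes $\mathfrak l$, so does $H$. Thus $\mathfrak l$ is an ideal and acts by zero on $\h/\mathfrak l$. An open subgroup of $\Gamma$ then acts trivially on $\h/\mathfrak l$, and hence so does $H$. It follows that $\mathfrak l_C$ contains the weight spaces of non-zero weight for every cocharacter of $H_C$. The stabilizer of any $x\in O(C)$ contains the centralizer of a cocharacter, so $\mathfrak l_C\to T_xO$ is surjective.

Shrinking $\Gamma$, we may assume that $Y$ is affinoid. Replace $Y$ by the Zariski closure of the points $y_\gamma$, with its reduced structure. There is a non-empty Zariski open subset of $Y$ on which $Y$ is smooth and $df$ has constant rank $r$. By density it contains some $y_\gamma$; put $x=f(y_\gamma)$. By the constant rank theorem in characteristic zero \cite[Part II, Chapter III]{SerL}, $f$ maps a neighborhood of $y_\gamma$ in $Y(C)$ into an $r$-dimensional $C$-analytic submanifold of $O(C)$. This submanifold contains $\gamma'x=f(y_{\gamma'\gamma})$ for all $\gamma'\in\Gamma$ near $1$. Its tangent space at $x$ therefore contains the image of $\mathfrak l_C$, so $r=\dim O$. Thus $f$ is a submersion at $y_\gamma$, and the implicit function theorem gives a section through $y_\gamma$ on a small polydisc around $x$.
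\end{proof}

\end{document}
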